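\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ramsey numbers of $k$-uniform $\ell$-paths and $\ell$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omidi and Shahsiah [J. Combin. Theory Ser. A 121 (2014), 64--73] found the 2-color Ramsey numbers of all pairs of 3-uniform loose paths and cycles. We extend their theorem, for large $n$, to $k$-uniform paths and cycles whose consecutive edges share $\ell$ vertices, where $1\le\ell\le k-2$. Put $d=k-\ell$ and $a=\lceil k/d\rceil$. We prove that $R(\cP_n,\cP_m)=dn+\ell+\lceil m/a\rceil-1$ for every $m\le n$, and that $R(\cC_n,\cC_n)$ equals $dn+\lceil n/a\rceil-1$ if $d\nmid k$ and $dn+\lceil (n-\gcd(n,a))/a\rceil$ if $d\mid k$. For $\ell<k/2$ we obtain all four of their formulas, for every $3\le m\le n$. The result on paths answers a question of Peng for large $n$.
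\end{abstract}

\section{Introduction}

Let $1\le \ell<k$, and put $d=k-\ell$ and $a=\lceil k/d\rceil$. The $k$-uniform \emph{$\ell$-path} $\cP_n$ of length $n$ has vertex set $\{1,\dots,dn+\ell\}$ and edges $e_t=\{td+1,\dots,td+k\}$, $0\le t<n$. Reading these edges modulo $dn$ gives the \emph{$\ell$-cycle} $\cC_n$. We use $\cC_n$ only when $n$ is large, or when $n\ge3$ and $\ell<k/2$. The cases $\ell=1$ and $\ell=k-1$ are called \emph{loose} and \emph{tight}. The \emph{Ramsey number} $R(F,G)$ of two $k$-graphs is the least $N$ for which every red-blue coloring of the complete $k$-graph $\mathcal K^k_N$ has a red $F$ or a blue $G$.

For graphs, the Ramsey numbers of paths and of cycles are classical \cite{FS,GG,Ros}. For loose cycles the diagonal asymptotics are due to Haxell et al.\ \cite{H1} when $k=3$, and to Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} in general. Omidi and Shahsiah then answered a question of Gy\'arf\'as and Raeisi \cite{GR} as follows.

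\begin{theorem}[\cite{OS}]\label{OS}
Let $k=3$ and $\ell=1$. If $n\ge m\ge3$, then
\[R(\cP_n,\cP_m)=R(\cP_n,\cC_m)=R(\cC_n,\cC_m)+1=2n+\Big\lfloor\frac{m+1}2\Big\rfloor .\]
If $n>m\ge3$, then $R(\cP_m,\cC_n)=2n+\lfloor\frac{m-1}2\rfloor$.
\end{theorem}

Further exact values for $\ell=1$ appear in \cite{OS2,OS4,OS3,Sh}; among them is the diagonal case for cycles with $k\ge8$. For tight cycles, Haxell et al.\ \cite{H2} found the asymptotics when $k=3$, and Pfenninger \cite{Pf} found them for all $k$ when $k$ divides the length. Our main concern is the range $2\le\ell\le k-2$. The only published exact values that we know of there are due to Peng \cite{Peng}, who treated paths with $\ell=k/2$ and $m\le4$ and asked the following.

\begin{question}[\cite{Peng}]\label{Q}
Is $R(\cP_n,\cP_m)=dn+\ell+\lfloor\frac{m+1}2\rfloor-1$ for all $n\ge m\ge1$ and $1\le\ell\le k/2$?
\end{question}

We prove one formula for paths and cycles of every overlap $\ell\le k-2$. Let $\tau_j(F)$ be the least size of a vertex set that meets every edge of $F$ in at least $j$ vertices, and put
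\[\rho(F,G)=\max_{1\le j\le k}\big(\tau_j(F)+\tau_{k+1-j}(G)\big)-1 .\]

\begin{theorem}\label{main}
For $1\le\ell\le k-2$ and $\gamma>0$ there is $n_0$ with the following property. Let each of $F$ and $G$ be an $\ell$-path or an $\ell$-cycle, of lengths $n\ge n_0$ and $m\le n$ respectively. Then $R(F,G)=\rho(F,G)$ in each of these cases:
\begin{itemize}
\item[(a)] $m\ge\gamma n$;
\item[(b)] $G$ is a path;
\item[(c)] $G$ is a cycle, $\ell<k/2$ and $m\ge3$;
\item[(d)] $G$ is a cycle, $m\ge n_0$, and either $d\nmid k$ or $a\mid m$.
\end{itemize}
\end{theorem}

For large $n$ this answers Question \ref{Q} and extends the answer beyond $\ell=k/2$ (Theorem \ref{pp}). It gives every diagonal value for long cycles (Theorem \ref{cc}), and it extends all of Theorem \ref{OS} to $\ell<k/2$ (Theorem \ref{pc}). The terms with $1<j<k$ are needed. For example, if $k=6$, $\ell=4$ and $n\equiv2\pmod 3$, then $R(\cC_n,\cC_n)$ is one more than the usual construction gives.

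The theorem has limits. It needs $n$ to be large, so Question \ref{Q} is not settled for small $n$. It omits short cycles $G$ when $\ell\ge k/2$, and cycles $G$ with $a\nmid m$ and $m=o(n)$ when $d\mid k$. The condition $\ell\le k-2$ cannot be dropped, because of the parity colorings for tight cycles in \cite{H2}.

The proof follows the connected matching method of \L uczak \cite{Lu}, with weighted edges in place of matchings. Lemma \ref{tree} is a form of a lemma of Lo and Pfenninger \cite{LP}, and Step 2 of Lemma \ref{stab} adapts an argument of Pfenninger \cite{Pf}. Permutation groups were used to study closed tight walks by Sankar \cite{San}. Lemma \ref{transfer} begins with dependent random choice \cite{FoS}, and Lemma \ref{short} joins red cliques in the spirit of \cite{BCSW}.

Section 2 collects the tools, and Section 3 studies monochromatic components. Theorem \ref{main} is proved in Sections 4 and 5. The last three sections give the cycle-cycle, path-path and path-cycle values.

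\medskip\noindent\textbf{Note.} Given a partition $V=S\cup T$, the \emph{type} of a set is its number of vertices in $S$. Take $|S|=\tau_j(F)-1$ and $|T|=\tau_{k+1-j}(G)-1$, and color an edge red exactly when its type is at least $j$. There is no red $F$ and no blue $G$, so $R(F,G)\ge\rho(F,G)$. Only upper bounds remain to be proved. From now on $d\ge2$, and \emph{path} and \emph{cycle} mean $\ell$-path and $\ell$-cycle. We write $|F|$ for the number of vertices of $F$, and $e-x+z$ for $(e\setminus\{x\})\cup\{z\}$. A \emph{clique} is a vertex set all of whose $k$-subsets have one color. The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$ and $k$.

\section{Preliminaries}

By Ramsey's theorem, any two sufficiently large disjoint sets in a colored complete $k$-graph contain subsets of a prescribed size that form a \emph{homogeneous pair}: on their union, the color of an edge depends only on its type. We use McDiarmid's inequality \cite{McD}: a function of $M$ independent variables, each of which affects it by at most $D$, differs from its mean by more than $\eps MD$ with probability at most $2e^{-2\eps^2M}$. The next lemma is the counting form of a theorem of Erd\H os \cite{Er}, obtained by applying Jensen's inequality in each coordinate. The one after it is the usual consequence of the weak regularity lemma \cite{Ch}.

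\begin{lemma}\label{box}
Let $\mathcal A\subseteq X_1\times\dots\times X_h$ have density $\zeta>0$. If $t$ elements are drawn independently from each $X_i$, then all $t^h$ resulting tuples lie in $\mathcal A$ with probability at least $\zeta^{t^h}$. In particular, if the $X_i$ are large in terms of $h,t,\zeta$, then $\mathcal A$ contains a product of $t$-element sets.
\end{lemma}

\begin{lemma}\label{reg}
For $\zeta>0$ there are $t_0$ and $\zeta_0>0$ such that every sufficiently large $k$-graph $E$ on $N$ vertices has a partition into at most $t_0$ parts, with sizes differing by at most one, and a $k$-graph $\mathcal R$ on the parts, with these properties. All but $\zeta N^k$ edges of $E$ are transversals of edges of $\mathcal R$. If at least a $\zeta$ fraction is taken from each part of an edge of $\mathcal R$, then $E$ has density at least $\zeta_0$ across these subsets.
\end{lemma}

\subsection*{Tracks}
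Write $k=(a-1)d+r$ with $1\le r\le d$, and consider the infinite path $e_0,e_1,\dots$. Its \emph{block} number $u$ is $\{ud+1,\dots,ud+d\}$. For $1\le c\le d$, put the vertex $ud+c$ on the \emph{track} $(c,u\bmod a)$ if $c\le r$, and on the track $(c,u\bmod (a-1))$ otherwise. There are $k$ tracks, and every edge has one vertex on each. Tracks of the first kind are \emph{light} and have density $\theta=1/(ad)\le1/4$. The others are \emph{heavy} and have density $1/((a-1)d)$. If $d\mid k$, there are no heavy tracks, and the tracks are the residue classes modulo $k$.

Let $\theta=\lambda_1\le\dots\le\lambda_k$ be the densities of the tracks, and put
\[\sigma_j=\lambda_1+\dots+\lambda_j,\qquad \Phi(x,y)=\max(x,y)+\theta\min(x,y).\]
If $d\nmid k$ and $1<j<k$, there is $\kappa=\kappa(k)>0$ such that
\begin{equation}\label{strict}
\sigma_jx+\sigma_{k+1-j}y\le(1-\kappa)\Phi(x,y)\qquad(x,y\ge0).
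\end{equation}
Indeed, it suffices to check strict inequality with $\kappa=0$ at $(1,0)$, $(0,1)$ and $(1,1)$. The first two cases are clear. In the third, $\lambda_2=\theta<\lambda_k$ gives
\[\sigma_j+\sigma_{k+1-j}=1+\theta+(\lambda_2+\dots+\lambda_j)-(\lambda_{k+2-j}+\dots+\lambda_k)<1+\theta .\]

A \emph{placement} in a $k$-graph is a bijection from the tracks onto an edge. A \emph{change} replaces a placement $\varphi$ by a placement $\varphi'$ that differs from it only on the tracks meeting one block. A change that affects only one track is a \emph{move}.

Suppose that the block of a change has number $t$. Map the path by $\varphi$ up to the last vertex of $e_t$, and by $\varphi'$ afterwards. Then $e_s$ is mapped according to $\varphi$ for $s\le t$, and according to $\varphi'$ for $s>t$. The tracks of the blocks repeat with period $a(a-1)$. So any sequence of changes defines a homomorphism from a path, each change taking at most $a^2$ edges, and we may rest at any placement for as long as we wish.

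Translation by $dn$ induces a permutation $\pi_n$ of the tracks. If $e_0$ is mapped by $\varphi$ and $e_n$ by $\varphi\circ\pi_n^{-1}$, we obtain a homomorphism from $\cC_n$. When $d\nmid k$, each light track and each heavy track meet a common block, so a change can exchange their images. Hence in this case \emph{any two placements on the same edge are joined by changes}. In particular, all sufficiently long cycles are $k$-partite when $d\nmid k$.

\subsection*{Markings}
When some vertices of $F$ are marked, the \emph{type} of an edge of $F$ is its number of marked vertices. We call $F$ \emph{$j$-exact} if it has a marking with $\tau_j(F)$ marked vertices in which every edge has type exactly $j$. Clearly $\tau_k(F)=|F|$ and $F$ is $k$-exact. In a cycle with $v$ vertices, the \emph{balanced marking} of size $s$ marks $x$ when $\lfloor sx/v\rfloor>\lfloor s(x-1)/v\rfloor$. Each edge then has type $\lfloor sk/v\rfloor$ or $\lceil sk/v\rceil$.

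\begin{lemma}\label{tau}
Let $F$ be a path or a cycle of length $n$.
\begin{itemize}
\item[(i)] $\tau_1(F)=\lceil n/a\rceil$. Moreover, $F$ is $1$-exact if it is a path, or if $d\nmid k$ and either $a=2$ or $n\ge a^2$.
\item[(ii)] Let $d\mid k$. Every path $F$ is $j$-exact, with $\tau_j(F)=j|F|/k+O(1)$. For $n>a$ we have $\tau_j(\cC_n)=\lceil jn/a\rceil$. In the balanced marking of this size all edges have type $j$, except for fewer than $a$ edges of type $j+1$. There are no exceptions if $a\mid jn$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every vertex lies in at most $a$ edges, and any $a$ consecutive edges share a vertex. This gives $\tau_1$. In a path, the track of the vertex $(a-1)d+1$ has $\lceil n/a\rceil$ vertices. In a cycle with $d\nmid k$, each run of $a$ or $a-1$ consecutive edges is the set of all edges through some vertex. Under the stated condition, $n$ is a sum of $\lceil n/a\rceil$ terms from $\{a-1,a\}$.

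(ii) For a path write $|F|=qk+b$ with $0\le b<k$. The $j$ smallest tracks have $jq+\max(0,j-k+b)$ vertices together. The $q$ disjoint edges $\{ik+1,\dots,ik+k\}$ and the last edge show that no smaller set suffices. In a cycle each vertex lies in exactly $a$ edges, so $\tau_j\ge s:=\lceil jn/a\rceil$. The balanced marking of size $s$ has types $j$ and $j+1$ only, and $as-jn$ edges of type $j+1$.
\end{proof}

\begin{lemma}\label{embed}
Let $1/N\ll\mu\ll\eta$, and let $H$ be a $k$-graph on $N$ vertices with a partition $S\cup T$, where $|S|\ge\eta N$ and either $T=\emptyset$ or $|T|\ge\eta N$. Call a type \emph{full} if $H$ misses at most $\mu N^k$ of the $k$-sets of that type, and \emph{dense} if $H$ has at least $\eta N^k$ edges of that type.

Let $F$ be a path or cycle with $|F|\ge\eta N$, with marked set $A$, and with at most $(1-\eta)|T|$ unmarked vertices. Suppose that all edges of $F$ have full types, except for at most $1/\eta$ \emph{special} edges of one dense type. Then $H$ contains $F$ provided that
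\begin{itemize}
\item[(a)] $|A|\le(1-\eta)|S|$, or
\item[(b)] $|A|\le|S|$, all non-special edges have the same type $j$, and every vertex of $S$ lies in at least $\eta N^{k-1}$ edges of $H$ of type $j$.
\end{itemize}
\end{lemma}

\begin{proof}
All maps below send marked vertices to $S$ and unmarked vertices to $T$. Consider a family of at most $\max(k,1/\eta)$ intervals in a marked linear order, each with $h\le k$ vertices of which exactly $i$ are marked. Color the marked vertices cyclically with $i$ colors and the others with $h-i$ further colors. Every interval in the family receives all $h$ colors. So Lemma \ref{box} gives $\eta_1=\eta_1(\eta,k)>0$ with the following property.
\begin{itemize}
\item[($*$)] If an $h$-graph on $S\cup T$ has at least $\eta N^h$ edges of type $i$, then a random map sends all the intervals to its edges with probability at least $\eta_1$.
\end{itemize}
Since $F$ is long, ($*$) applies to the special edges. It also applies to the edges through a vertex $p$, with $p$ removed, when they have a common type.

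Put $\beta=((k+2)\mu)^{1/k}$. Call a set $D$ with $|D|\le k$ \emph{spoilt} if it lies in at least $(\beta N)^{k-|D|}$ missing $k$-sets of full type. The empty set is unspoilt, and an unspoilt $k$-set of full type is an edge of $H$. By double counting, a smaller unspoilt set has at most $k\beta N$ spoilt extensions by one vertex.

A partial injection from $F$ is \emph{good} if the embedded part of each non-special edge has an unspoilt image. When a good map is extended to one more vertex, at most $k^2\beta N$ unused images are forbidden. Hence a random map of a bounded set is good with probability $1-O(\beta)$, where the implied constants in this proof may depend on $\eta$. By ($*$), some good map sends the special edges to edges of $H$. In case (a) we extend it greedily to all of $F$.

In case (b), add isolated marked vertices so that $|A|=|S|$, and let $\beta\ll\eta_2\ll\eta_1$. Choose a set $P$ of $\lfloor\eta_2N\rfloor$ marked vertices whose closed neighborhoods are pairwise disjoint and avoid the special edges. Choose it so that no edge meets two of these neighborhoods, or one of them and a special edge. Map the open neighborhoods independently at random. Say that $z\in S$ \emph{fits} $p\in P$ if mapping $p$ to $z$ sends all edges through $p$ to edges of $H$. By ($*$), applied to the link of $z$, and McDiarmid's inequality, with high probability every $z$ fits at least $\eta_1|P|/2$ members of $P$.

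Discard $p$, and undo the map of its neighborhood, if that map is not good or its image meets any other image used so far. The expected proportion discarded is $O(\beta+\eta_2)$. So in some outcome the remaining set $P'$ has a good map on all its neighborhoods and the special edges, and every $z\in S$ fits at least $\eta_1|P|/4>k^2\beta N$ members of $P'$.

Extend this map greedily to all vertices outside $P'$. Exactly $|P'|$ vertices of $S$ remain. Each $p\in P'$ is fitted by all but at most $k^2\beta N$ of them, and each of them fits more than $k^2\beta N$ members of $P'$. Hall's theorem completes the embedding.
\end{proof}

\section{Monochromatic components}

Two edges are \emph{adjacent} if they share $k-1$ vertices. The \emph{components} of a $k$-graph are the classes of edges connected by adjacency. A component is \emph{flexible} if $d\nmid k$, or if some placement $\varphi$ in it can be turned by moves into $\varphi\circ\pi$, where $\pi$ is the shift $x\mapsto x+1$ of the tracks. In either case, a flexible component has a placement $\varphi$ that is joined by changes to $\varphi\circ\pi_n^{-1}$ for every $n$.

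A \emph{tile} on an edge $e$ is a vector in $\mathbb R^V$ that has the entries $\lambda_1,\dots,\lambda_k$ on $e$, in any order, and is zero elsewhere. Let $C$ be a set of edges and $u\in[0,1]^V$. A \emph{tiling} is a nonnegative combination of tiles on edges of $C$ that is at most $u$ in every coordinate. Let $\nu_C(u)$ be the largest sum of coefficients of a tiling, and put $\nu_C=\nu_C(\mathbf 1)$. By linear programming duality, $\nu_C(u)$ is the minimum of $\langle w,u\rangle$ over all \emph{covers} of $C$. These are the vectors $w\in[0,1/\theta]^V$ that have inner product at least $1$ with every tile of $C$.

In the next three lemmas a complete $k$-graph on $V$ is colored red and blue, and components are those of the two colors. Let $\cT$ be the graph on the components in which two are joined when they contain adjacent edges.

\begin{lemma}\label{tree}
$\cT$ is a tree.
\end{lemma}

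\begin{proof}
It is connected. Fix neighbors $R$ and $B$, and call a pair of adjacent edges, one in each, a \emph{switch}. An edge adjacent to both members of a switch lies in $R\cup B$. So three pairwise adjacent edges contain an even number of switches.

We claim that every closed walk of adjacent edges has an even number of switches. Pick a vertex $z$ that lies in some but not all edges of the walk. Between consecutive edges $e,f$ that both contain $z$, insert $(e\cup f)-z$. Now each edge containing $z$ stands between two edges that avoid $z$ and are equal or adjacent; delete it. These steps preserve the parity and eliminate $z$ without introducing new vertices. The claim follows by induction. A cycle of $\cT$ through $RB$ would give a closed walk with exactly one switch.
\end{proof}

Let $q=q(k)$ be large, and let $\cT_0$ be the smallest subtree of $\cT$ that includes every component containing a clique on $q$ vertices. Call a component $C$ a \emph{wall} if, for some partition $V=S\cup T$ and some $0<i<k$, it consists of all edges of type $i$, while the edges of types $i+1$ and $i-1$ lie in two distinct components $C^+$ and $C^-$. These are then the only neighbors of $C$.

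\begin{lemma}\label{wall}
Every component in $\cT_0$ is flexible or a wall.
\end{lemma}

\begin{proof}
Suppose that $C\in\cT_0$ is not flexible. For $e\in C$, let $\Gamma(e)$ be the group of permutations of $e$ that can be realized by moves in $C$. It contains no $k$-cycle. Three moves show that
\begin{equation}\label{trans}
e,\ e-x+z,\ e-y+z\in C\quad\Longrightarrow\quad (x\,y)\in\Gamma(e).
\end{equation}
Thus $C$ contains no clique on $k+1$ vertices, and so it separates in $\cT$ two components with $q$-cliques. These cliques contain a homogeneous pair $S_0,T_0$ of $(k+1)$-sets. The types $0,\dots,k$ on $S_0\cup T_0$ trace a walk in $\cT$ from one branch at $C$ to another. Two consecutive types cannot both lie in $C$, since they contain a clique on $k+1$ vertices. So for some $i$, type $i$ lies in $C$ and types $i\pm1$ lie in distinct neighbors $C^\pm$.

Take $e\subset S_0\cup T_0$ of type $i$ and put $L(e)=e\cap S_0$. By \eqref{trans}, $\Gamma(e)$ contains all permutations that preserve $L(e)$. It contains no others. Indeed, a permutation that exchanges $L(e)$ with its complement would give a $k$-cycle. Any other one would conjugate a transposition inside a part to a transposition across the parts, and give the whole symmetric group. Consequently, moves carry $L(e)$ to a well-defined $i$-subset $L(f)$ of each $f\in C$, which $\Gamma(f)$ preserves.

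Below, $x$ ranges over $L(f)$ and $y$ over $f\setminus L(f)$. Call $z\notin f$ \emph{left} for $f$ if all $f-x+z$ lie in $C$ and all $f-y+z$ lie in $C^+$. Call it \emph{right} if all $f-y+z$ lie in $C$ and all $f-x+z$ lie in $C^-$. The edge $e$ has vertices of both kinds.

Suppose that $f$ has vertices of both kinds. For any $z\notin f$, adjacency gives $f-x+z\in C\cup C^-$ and $f-y+z\in C\cup C^+$. These two edges are adjacent, so they do not lie in $C^-$ and $C^+$ respectively. By \eqref{trans} they do not both lie in $C$. Hence every $z\notin f$ is left or right. Let $S(f)$ consist of $L(f)$ and the left vertices.

Now let $f'\in C$ be adjacent to $f$. By symmetry assume that $f'=f-x_0+z_0$ with $x_0\in L(f)$. Then $z_0$ is left for $f$, and $x_0$ is left for $f'$. Let $z$ be right for $f$. Then $f'-z_0+z\in C^-$. Each $f'-y+z$ is adjacent to this edge, to $f'$, and to $f'-y+x_0\in C^+$, so it lies in $C$. By \eqref{trans} and adjacency, $z$ is right for $f'$. Thus $f'$ also has vertices of both kinds. If $z\ne z_0$ is left for $f$, then $f'-z_0+z\in C$, so $z$ is left for $f'$. Therefore $S(f')=S(f)$.

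So $S=S(f)$ is the same for all $f\in C$. Every edge of $C$ has type $i$ with respect to $S$, and $C$ is closed under moves that preserve the type. It follows that $C$ is a wall.
\end{proof}

\begin{lemma}\label{stab}
Let $|V|=M$ and $1/M\ll\delta\ll\eps\ll c\ll1$. Let $0\le\alpha,\beta\le1-c$ and $\Phi(\alpha,\beta)\le1+\delta$. Suppose that $\nu_C<\alpha M$ for every flexible red component $C$, and $\nu_C<\beta M$ for every flexible blue one. Then there are disjoint sets $S,T$ and an index $1\le j\le k$, with $j\in\{1,k\}$ if $d\nmid k$, such that
\[|S\cup T|\ge(1-\eps)M,\qquad cM/2\le|S|\le\sigma_jM,\qquad cM/2\le|T|\le\sigma_{k+1-j}M,\]
and inside $S\cup T$ all edges of type $j$ are red and all edges of type $j-1$ are blue.
\end{lemma}

\begin{proof}
Suppose first that some $C\in\cT_0$ has $\nu_C>(1-c)M$. Then $d\mid k$ and $C$ is a wall, say of type $i$. Its parts satisfy $|S|\ge(1-c)iM/k$ and $|T|\ge(1-c)(k-i)M/k$. Choose $j\in\{i,i+1\}$ with $(j-1)/k\le|S|/M\le j/k$. If type $j$ is blue, exchange $S$ and $T$ and replace $j$ by $k+1-j$. This gives the conclusion. So assume that $\nu_C\le(1-c)M$ for all $C\in\cT_0$.

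\medskip\noindent\emph{Step 1. Two distinguished components.}
Write $|u|$ for the sum of the entries of $u$, and let $\mathcal U=\{u\in[0,1]^V:|u|\ge(1-c/2)M\}$. For $C\in\cT_0$ and $u\in\mathcal U$, let $Y_C(u)$ be the set of vertices left unsaturated by some optimal tiling. Each optimal tiling leaves at least $cM/2$ vertices unsaturated, and at least $cM$ if $u=\mathbf1$.

By averaging, one optimal tiling leaves all of $Y_C(u)$ unsaturated, so this set spans no edge of $C$. Its edges therefore lie in one branch of $\cT-C$, and we say that $C$ \emph{points} to its neighbor in that branch. This neighbor is in $\cT_0$, because $Y_C(u)$ contains a $q$-clique.

The neighbor does not depend on $u$. Indeed, $\nu_C(u)$ is continuous by duality. If $u_i\to u$, a subsequence of optimal tilings for the $u_i$ converges to an optimal tiling for $u$. Some $k$ vertices are unsaturated in the limit, and hence eventually in the subsequence. So the neighbor is locally constant on the convex set $\mathcal U$.

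A tree has more nodes than edges, so a red $R$ and a blue $B$ in $\cT_0$ point to each other. Deleting $RB$ from $\cT$ divides all edges into an \emph{$R$-side} and a \emph{$B$-side}. The edges inside $Y_R(u)$ are on the $B$-side, and those inside $Y_B(u)$ are on the $R$-side. Adjacent edges on different sides form a switch, which we write as $(K,x,y)$ with $K+x\in R$ and $K+y\in B$.

\medskip\noindent\emph{Step 2. For every $u\in\mathcal U$,}
\begin{equation}\label{phi}
\Phi(\nu_R(u),\nu_B(u))\ge|u|-2k .
\end{equation}
By symmetry let $\nu_R(u)\ge\nu_B(u)$. A \emph{switch tile} on $(K,x,y)$ has the entry $\theta$ at $x$ and at $y$, and the entries $\lambda_2,\dots,\lambda_k$ on $K$ in any order. It dominates a tile of $R$ and a tile of $B$. Consider the nonnegative combinations of tiles of $R$ and switch tiles that are at most $u$ and have coefficient sum $\nu_R(u)$. Choose one in which the coefficient sum $s$ of the switch tiles is largest. Then $s\le\nu_B(u)$. Let $U\subseteq Y_R(u)$ be its set of unsaturated vertices. It suffices to show that $|U|<2k$, for then $|u|-2k\le\nu_R(u)+\theta s$.

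Suppose that $|U|\ge2k$. If $s=\nu_R(u)$, then $s=\nu_B(u)$ and $U\subseteq Y_B(u)$. An edge inside $U$ would then be on both sides. So a tile on some $e\in R$ has a positive coefficient. Take an edge $f\subseteq U\setminus e$. Replace the vertices of $e$ one at a time by those of $f$, starting with a vertex whose entry is $\theta$. As $f$ is on the $B$-side, some step is a switch $(K,x,y)$ with $x\in e$ and $y\in f$. There is a switch tile on it that keeps the old entries on $K\cap e$, and so is at most the old tile outside $f$. Trading a small amount of the old tile for it increases $s$, a contradiction.

\medskip\noindent\emph{Step 3. There is a partition $V=Z\cup S\cup T$ with $|Z|\le\eps M$ such that every switch $(K,x,y)$ avoiding $Z$ has $x\in S$ and $y\in T$.}

If $R$ or $B$ is a wall, take $Z=\emptyset$ and the parts of the wall in the appropriate order. Otherwise both are flexible, so $\Phi(\nu_R,\nu_B)\le(1+\delta)M$. By symmetry let $\nu_R\ge\nu_B$. Then \eqref{phi} gives $\nu_R\ge3M/4$. Let $w$ be an optimal cover of $R$. Call a switch tile \emph{wasteful} if its inner product with $w$ is at least $1+\theta/10$.

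Suppose that there are $p=\lfloor\eps M/(k+1)\rfloor$ wasteful tiles with disjoint supports. Subtract them from $\mathbf1$ to obtain $u\in\mathcal U$. Then
\[|u|=M-(1+\theta)p,\qquad\nu_R(u)\le\nu_R-(1+\theta/10)p,\qquad\nu_B(u)\le\nu_B-p .\]
Now \eqref{phi} gives $M-2k\le(1+\delta)M-\theta^2p/10$, which is false. So some set $Z$ of at most $\eps M$ vertices meets the support of every wasteful tile.

Let $(K,x,y)$ be a switch avoiding $Z$. Comparing a switch tile with the tile on $K+x$ that it dominates gives $w(y)<1/10$. For every $z\notin Z\cup K$, the edge $K+z$ lies in $B$ or in $R$. In the first case $(K,x,z)$ is a switch, so $w(z)<1/10$. In the second case $(K,z,y)$ is a switch, and comparison with the same tile on $K+x$ gives $w(z)<w(x)+1/10$. Hence
\[3M/4\le\sum_zw(z)\le\big(w(x)+1/10\big)M+(\eps M+k)/\theta ,\]
so $w(x)>1/2$. Take $S=\{z\notin Z:w(z)>1/2\}$ and $T=V\setminus(Z\cup S)$.

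\medskip\noindent\emph{Step 4. Conclusion.}
Inside $S\cup T$, a step from the $R$-side to the $B$-side lowers the type. Edges of one type are connected by steps that keep the type. Both sides occur, inside $Y_B(\mathbf1)\setminus Z$ and $Y_R(\mathbf1)\setminus Z$. So there is $j$ such that the edges of type at least $j$ are on the $R$-side and the others are on the $B$-side. It follows that $Y_R(\mathbf1)$ has fewer than $j$ vertices in $S$, and hence at least $cM/2$ in $T$. Similarly, $Y_B(\mathbf1)$ has at least $cM/2$ vertices in $S$. Every edge of type $j$ is adjacent to one of type $j-1$, and conversely, so these types lie in $R$ and $B$ respectively.

An optimal cover $w$ of $R$ vanishes on $Y_R(\mathbf1)$, by complementary slackness. Fix $k-j$ vertices of $Y_R(\mathbf1)\cap T$. For all distinct $x_1,\dots,x_j\in S$ we obtain $\sum_{i\le j}\lambda_iw(x_i)\ge1$. Averaging gives $|S|\le\sigma_j\nu_R$. In the same way $|T|\le\sigma_{k+1-j}\nu_B$. This proves the size bounds. Finally, if $d\nmid k$, then $R$ and $B$ are flexible. For $1<j<k$, inequality \eqref{strict} would give $(1-\eps)M\le(1-\kappa)(1+\delta)M$, which is false.
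\end{proof}

The next lemma passes from random samples to the whole hypergraph.

\begin{lemma}\label{transfer}
Let $1/n\ll1/M\ll\eta$. Let $F$ be a path or cycle of length $n$, and let $H$ be a $k$-graph on $N$ vertices, with $|F|\le\alpha N$. Let $X$ consist of $M$ independent uniformly random vertices. If, with probability at least $1/4$, $H[X]$ has a flexible component $C$ with $\nu_C\ge(\alpha+\eta)M$, then $H$ contains $F$.
\end{lemma}

\begin{proof}
Note that $\alpha<1$. Choose $1/n\ll1/b\ll1/t\ll\xi,1/L\ll\zeta'\ll\zeta\ll1/M$, with $b$ divisible by $a(a-1)d$.

\medskip\noindent\emph{Step 1. Classes of edges.}
Call edges $e,f$ \emph{linked} if, for $L$ independent random vertices $W$, they lie in one component of $H[e\cup f\cup W]$ with probability at least $\xi$. We remove from $H$ classes of pairwise linked edges, one at a time, as long as the remaining set $E$ has at least $\zeta N^k$ edges.

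Join $x,y\in V(H)^k$ if all $2^k$ ways of choosing $x_i$ or $y_i$ in each coordinate give edges of $E$. By Lemma \ref{box}, this graph has density $p\ge\zeta^{2^k}$. Call a pair of tuples \emph{poor} if its common neighborhood has density less than $p^2/20$. For the neighborhood $A'$ of a random tuple, the density of all pairs in $A'$ minus ten times that of the poor pairs in $A'$ has expectation at least $p^2/2$. So some $A'$ has density at least $p/2$, and at most a tenth of its pairs are poor.

At least $7/10$ of the members of $A'$ form poor pairs with at most a third of $A'$. Any two such members are joined by a walk of length four through three random tuples with probability at least $(p/6)(p^2/20)^2$. The underlying edges form a set $A_0\subseteq E$ of size at least $pN^k/(3\,k!)$.

Given $A_i$, form $A_{i+1}$ by adding every edge of $E$ that is adjacent to at least $\zeta'N$ edges of $A_i$. Take as the next class the first $A_i$ to which fewer than $\zeta'N^k$ edges are added. Then $i\le1/\zeta'$. An added edge, together with one random vertex, contains an adjacent edge of the previous set with probability at least $\zeta'/k$. By induction, the edges of the class are pairwise linked. At most $(k+1)\zeta'N^{k+1}$ adjacent pairs join the class to the rest of $E$.

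We obtain classes $E_1,\dots,E_s$, with $s$ bounded in terms of $\zeta$ and $k$. They contain all but $\zeta N^k$ edges, and at most $\zeta N^{k+1}$ adjacent pairs have members in two different classes.

\medskip\noindent\emph{Step 2. Boxes.}
Apply Lemma \ref{reg} to each $E_i$, with parameter $\zeta'$, to obtain $\mathcal R_i$. Regard an optimal cover $w_i$ of $\mathcal R_i$ as a function on $V(H)$, and let $\bar w_i$ be its mean. A \emph{box} is a complete $k$-partite $k$-graph with parts of sizes $\lambda_1b,\dots,\lambda_kb$. Follow an optimal tiling of $\mathcal R_i$, scaled by $1-2\zeta'$, and choose boxes greedily by Lemma \ref{box}. This gives disjoint boxes in $E_i$ that cover at least $(\bar w_i-\eta/4)N$ vertices.

With probability at least $0.9$, the sample has all of the following properties. Its vertices are distinct. Each edge of $H[X]$ lies in some $E_i$ and is a transversal of an edge of $\mathcal R_i$. Adjacent edges of $H[X]$ lie in the same class. Finally, $\sum_{x\in X}w_i(x)\le(\bar w_i+\eta/4)M$ whenever $E_i$ has an edge in $X$. For the last property, condition on $k$ sampled vertices, which determine $i$, and apply McDiarmid's inequality to the others. The union bound has at most $M^k$ terms, whatever the value of $s$.

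Hence, for some $i$, with probability at least $1/(10s)$ the sample has a flexible component $C\subseteq E_i$ with
\[(\alpha+\eta)M\le\nu_C\le\sum_{x\in X}w_i(x)\le(\bar w_i+\eta/4)M .\]
Fix the most frequent labelled form $C_0$ of this component. By Lemma \ref{box}, $E_i$ contains a blow-up of $C_0$ with parts of size $b$. Delete the boxes that meet it. The remaining boxes $B_1,B_2,\dots$ cover at least $(\alpha+\eta/3)N$ vertices. Let $\varphi_0$ be a placement in $C_0$ given by flexibility, and let $B_0$ be the blow-up of its edge.

\medskip\noindent\emph{Step 3. Connectors.}
We connect $B_h$ to $B_{h+1}$ for $h=0,1,\dots$ in turn. Each connector will have $(L+2k)t$ vertices, which are removed from any boxes that contain them. Forbid the vertices of $B_h$, of $B_{h+1}$, of the blow-up of $C_0$, of earlier connectors, and of all boxes that have already lost more than $\sqrt b$ vertices. At most $\xi N/(4L)$ vertices are forbidden.

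Take random transversals $e$ and $f$ of what remains of $B_h$ and $B_{h+1}$, and $L$ random vertices $W$. With probability at least $\xi/2$, the vertices of $W$ are distinct and not forbidden, and $e,f$ lie in one component of $H[e\cup f\cup W]$. Fix the most frequent labelled form of this $k$-graph. Lemma \ref{box} gives a blow-up of it with parts of size $t$, in which the parts over $e$ and $f$ lie in the corresponding parts of $B_h$ and $B_{h+1}$. This is the connector. Altogether, each $B_h$ loses at most $2\sqrt b$ vertices.

\medskip\noindent\emph{Step 4. Embedding.}
The \emph{clusters} are the parts of the connectors, and what remains of the parts of the boxes and of the blow-up of $C_0$. Let $k$ clusters form an edge when all their transversals are edges of $H$. In this $k$-graph, a bounded number of moves leads from $B_h$ through its connector to $B_{h+1}$.

Put $g=\lceil|F|/((1-\eta/10)b)\rceil$; there are at least $g$ boxes. Starting from $\varphi_0$, visit $B_1,\dots,B_g$ in order. At each box, use changes if $d\nmid k$ to put every track on a part of proportional size, and rest there. Then reverse all the changes to return to $\varphi_0$. If $F$ is a cycle, finish by passing to $\varphi_0\circ\pi_n^{-1}$.

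For some $D$ depending only on $k$, $L$ and $M$, the changes take at most $D(g+1)\le n$ edges and send at most $D$ vertices to each cluster. Distribute the remaining edges of $F$ evenly among the $g$ rests. A part of size $\lambda_ib$ then receives at most $(1-\eta/10)\lambda_ib+O(D)$ vertices, and a part of a connector receives at most $D<t$. So no cluster is overfilled, and the homomorphism gives a copy of $F$.
\end{proof}

\section{Paths and cycles of comparable lengths}

A coloring of $\mathcal K_N^k$ is \emph{$(c,\eps)$-split} if there are a partition $S\cup T$ and an index $1\le j\le k$, with $j\in\{1,k\}$ if $d\nmid k$, such that
\[cN\le|S|\le(\sigma_j+\eps)N,\qquad cN\le|T|\le(\sigma_{k+1-j}+\eps)N,\]
and, with at most $\eps N^k$ exceptions, the edges of type $j$ are red and those of type $j-1$ are blue.

\begin{lemma}\label{split}
Let $1/N\ll\eps\ll c\ll1$. Let $F,G$ be paths or cycles with $cN\le|F|,|G|\le(1-c)N$ and $N\ge\rho(F,G)$. Then every $(c,\eps)$-split coloring of $\mathcal K_N^k$ has a red $F$ or a blue $G$.
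\end{lemma}

\begin{proof}
Choose $\eps\ll\mu_1\ll\mu_2\ll\eta\ll c$. Reassign each vertex $z$ to $S$ if $K+z$ is red for at least half of the $(k-1)$-sets $K\not\ni z$ of type $j-1$, and to $T$ otherwise. Only $O_c(\eps N)$ vertices change sides, so the new partition is $(c/2,\sqrt\eps)$-split. Now every vertex of $S$ lies in at least $\eta N^{k-1}$ red edges of type $j$, and every vertex of $T$ lies in as many blue edges of type $j-1$.

Since $N\ge\rho(F,G)$, either $|S|\ge\tau_j(F)$ or $|T|\ge\tau_{k+1-j}(G)$. The situation is symmetric under exchanging the colors, the parts, $F$ with $G$, and $j$ with $k+1-j$. So assume that $|S|\ge\tau_j(F)$. By Lemma \ref{tau},
\[|F|-\tau_j(F)\le(1-\sigma_j)(1-c)N+O(1)\le(1-\eta)|T| .\]
If $F$ is $j$-exact, Lemma \ref{embed}(b) gives a red $F$. Otherwise, by Lemma \ref{tau}, $F$ is a cycle, $d\mid k$ and $j<k$. If at least $\mu_1N^k$ edges of type $j+1$ are red, Lemma \ref{embed}(b) applies to the balanced marking, with the edges of type $j+1$ as special edges. So we may assume that type $j+1$ is full in blue, with $\mu=\mu_1$.

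Suppose now that $i\in\{j-2,j-1\}$, $i\ge0$, and that types $i$ and $i+2$ are full in the same color. We try to mark the path or cycle $F'\in\{F,G\}$ of that color so that Lemma \ref{embed}(a) applies. The tracks form $a$ \emph{bundles}, each consisting of the $d$ tracks of a block. Marking a set $I$ of tracks gives every edge type $|I|$. As with placements, we can pass from $I$ to any $I'$ that differs from it inside one bundle, using only the types $|I|$ and $|I'|$.

Start with an $i$-set $I$ that omits two tracks of some bundle. Add these two tracks along a stretch of suitable length, and then remove them. As $|S|/N$ is within $\sqrt\eps$ of $[(j-1)/k,j/k]$, the proportion of marked vertices can be made to lie within $2\sqrt\eps$ of $|S|/N$. Then at most $(1-\eta)|S|$ vertices are marked, and at most $(1-\eta)|T|$ are not. If $F'$ is a cycle, we must also turn $I$ into a prescribed translate by a multiple of $d$, in a bounded number of steps. This can be done in each of three situations.
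\begin{itemize}
\item[(A)] Type $i-1$ is dense in the same color. Repeatedly remove one track and add another. The boundedly many edges of type $i-1$ are special.
\item[(B)] $i$ is even and $i+2\le2a\lfloor d/2\rfloor$. Fix $\lfloor d/2\rfloor$ disjoint pairs in each bundle, invariantly under translation by $d$, and take $I$ to be a union of pairs. Repeatedly add one pair and remove another.
\item[(C)] $k-i$ is even and $k-i\le2a\lfloor d/2\rfloor$. Argue as in (B), with the unmarked tracks forming a union of pairs.
\end{itemize}

If $j=1$, then (B) holds in blue with $i=0$. Let $j\ge2$. If at least $\mu_2N^k$ edges of type $j-2$ are blue, then (A) holds in blue with $i=j-1$. Otherwise type $j-2$ is full in red, with $\mu=\mu_2$. Then both values of $i$ are available: $j-2$ in red and $j-1$ in blue. If $d$ is even or $j+1\le k-a$, the even value satisfies (B). In the remaining case $d\ge3$ is odd and $j\ge k-a$. Then $k-i\le a+2\le k-a$ for both values, and one of them satisfies (C).
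\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Color $\mathcal K_N^k$, where $N=\rho(F,G)$, and suppose that there is no red $F$ and no blue $G$. We have
\[\max\big(|F|+\tau_1(G),\,|G|+\tau_1(F)\big)-1\le N\le|F|+|G| .\]
Choose $1/n\ll1/M\ll\delta\ll\eps\ll c\ll\gamma$. By Lemma \ref{tau}(i), $cN\le|F|,|G|\le(1-2c)N$ and $\Phi(|F|,|G|)\le N+2$. Put $\alpha=|F|/N+\delta/4$ and $\beta=|G|/N+\delta/4$. Then $\alpha,\beta\le1-c$ and $\Phi(\alpha,\beta)\le1+\delta$.

Sample $M$ random vertices $X$. By Lemma \ref{transfer}, applied to each color, with probability at least $1/3$ they are distinct and satisfy the hypothesis of Lemma \ref{stab}.

For a $(k-1)$-set $K$, let $S_K$ be the set of all $z\notin K$ for which $K+z$ is red. Call an edge \emph{$(K,j)$-exceptional} if, with respect to $S_K$, it is blue of type $j$ or red of type $j-1$. Condition on $k-1$ sampled vertices and apply McDiarmid's inequality to the others. A union bound shows that, with probability at least $0.9$, the following holds for all $K\subseteq X$ and all $j$. The proportion of vertices in $S_K$ and the proportion of $(K,j)$-exceptional edges each differ by at most $\eps$ between $X$ and the whole vertex set.

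Take a sample with both properties. Let $S,T,j$ be given by Lemma \ref{stab}, and choose $K\subseteq S\cup T$ with $j-1$ vertices in $S$. On $(S\cup T)\setminus K$, the set $S_K$ agrees with $S$. Hence $S_K$ and its complement show that the whole coloring is $(c/4,4\eps)$-split. This contradicts Lemma \ref{split}.
\end{proof}

\section{Paths and cycles of very different lengths}

Two lemmas give the remaining parts of Theorem \ref{main}. In both, $F$ is a path or cycle of length $n$.

\begin{lemma}\label{partite}
Let $1/n\ll\gamma_0\ll1$. If $G$ is a $k$-partite, $1$-exact path or cycle of length at most $\gamma_0n$, then $R(F,G)\le|F|+\tau_1(G)-1$.
\end{lemma}

\begin{proof}
Color $\mathcal K_N^k$, where $N=|F|+\tau_1(G)-1$, and let $\gamma_0\ll\eps'\ll\eps\ll1$.

Suppose that at least $\eps N^k$ edges are blue. Consider the $k\times2k$ arrays of vertices in which every choice of one entry from each row is a blue edge. By Lemma \ref{box}, they have density at least $\eps'$. Whenever fewer than $\eps'N/(4k^2)$ surviving arrays agree with a given one outside a given cell, delete them all. At most half of the arrays are deleted.

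Number the vertices of $G$ so that each edge lies within $2k$ consecutive vertices. For a cycle on $v$ vertices, the order $1,v,2,v-1,\dots$ does this. Start with a surviving array. If the $i$th vertex of $G$ is in the $h$th part, change the cell $(h,i\bmod 2k)$ to an unused vertex so that the array is again a surviving one, and embed it there. All vertices of an edge are in the array when its last vertex is embedded. So we obtain a blue $G$.

Now suppose that fewer than $\eps N^k$ edges are blue. Put $\beta=1/(4k^2)$, and let $Z$ be the set of vertices that lie in fewer than $(\beta N)^{k-1}$ red edges. If $|Z|<\tau_1(G)$, at least $|F|$ vertices lie outside $Z$. Lemma \ref{embed}(b), applied to the red edges outside $Z$ with all vertices marked, gives a red $F$.

Otherwise, map into $Z$ a set of $\tau_1(G)$ vertices that meets each edge of $G$ exactly once. Extend the map greedily, so that the image $D$ of the embedded part of each edge lies in fewer than $(\beta N)^{k-|D|}$ red edges. As in Lemma \ref{embed}, each step forbids at most $k^2\beta N+|G|<N$ vertices. We obtain a blue $G$.
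\end{proof}

Short odd cycles need not be $k$-partite, even when $\ell<k/2$, so they need a separate argument.

\begin{lemma}\label{short}
Let $\ell<k/2$ and let $G$ be a cycle. If $n$ is large in terms of $G$, then $R(F,G)\le|F|+\tau_1(G)-1$.
\end{lemma}

\begin{proof}
Take a coloring on $|F|+\tau_1(G)-1$ vertices with no blue $G$. Let $1/n\ll1/q_3\ll1/q_2\ll1/q_1\ll1/|G|$.

Two disjoint red cliques on $q_1$ vertices contain a large homogeneous pair. For each $0\le i<k$, some balanced marking of $G$ uses only the types $i$ and $i+1$. So no two consecutive types of the pair are blue, and the red types lead from $0$ to $k$ in steps of one or two. As $d\nmid k$, we can permute a placement at will. As $d\ge2$, we can then transfer one or two tracks to the other clique in a single change. Therefore a red path whose last edge lies in a red clique with $q_1$ unused vertices can be continued into any other disjoint, unused red clique on $q_1$ vertices. This takes $O(1)$ vertices, all from the two cliques.

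Fix a red clique $Q$ on $q_3$ vertices and start a red path in it. While there is an unused red clique on $q_2$ vertices, disjoint from $Q$ and from the current clique, continue into it. Run through it until between $q_1$ and $q_1+d$ of its vertices are unused. When no such clique is left, return to $Q$. By Ramsey's theorem, the size of the set $W$ of unused vertices outside $Q$ is bounded in terms of $q_2$ and $G$.

Again by Ramsey's theorem, there is a set $Q'\subseteq Q$ of $|G|+2k|W|$ unused vertices such that, for each $w\in W$, all edges $K+w$ with $K\subseteq Q'$ have one color. Give $w$ that color. Since $G$ is $1$-exact, fewer than $\tau_1(G)$ vertices of $W$ are blue. Discard them, and discard unused vertices of $Q\setminus Q'$ until exactly $|F|$ vertices are left. Append all remaining vertices to the path, putting each red $w$ between two runs of $k$ vertices of $Q'$. The resulting sequence begins and ends with $k$ vertices of $Q$, so it gives a red $F$, whether $F$ is a path or a cycle.
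\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)--(d)]
Take $\gamma_0$ from Lemma \ref{partite}. If $m\ge\gamma_0n$, use part (a) with $\gamma_0$. Otherwise, by Section 2, $G$ is $k$-partite and $1$-exact, except possibly in case (c) with $m$ bounded in terms of $k$. So Lemma \ref{partite} or Lemma \ref{short} gives $R(F,G)\le|F|+\tau_1(G)-1\le\rho(F,G)$.
\end{proof}

\section{Cycle-cycle Ramsey numbers}

It remains to evaluate $\rho$. First let $d\nmid k$. Marking the $j$ lightest tracks, and in a cycle also all edges that wrap around, gives $\tau_j(F)\le\sigma_j|F|+O(1)$. By \eqref{strict}, the terms of $\rho$ with $1<j<k$ are at most $(1-\kappa)\Phi(|F|,|G|)+O(1)$. One of the other two terms is at least $\Phi(|F|,|G|)-1$. So, for large $n$,
\begin{equation}\label{nondiv}
\rho(F,G)=\max\big(|F|+\lceil m/a\rceil,\ |G|+\lceil n/a\rceil\big)-1\qquad(d\nmid k).
\end{equation}

\begin{theorem}\label{cc}
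Let $1\le\ell\le k-2$. If $d\nmid k$, then for all sufficiently large $m$ and all $n\ge m$,
\[R(\cC_n,\cC_m)=dn+\Big\lceil\frac ma\Big\rceil-1 .\]
If $d\mid k$, then for all sufficiently large $n$,
\[R(\cC_n,\cC_n)=dn+\Big\lceil\frac{n-\gcd(n,a)}a\Big\rceil .\]
\end{theorem}

\begin{proof}
The first formula follows from Theorem \ref{main}(d) and \eqref{nondiv}. For the second, let $s\in\{0,\dots,a-1\}$ be the residue of $(j-1)n$ modulo $a$. By Lemma \ref{tau}(ii),
\[\tau_j(\cC_n)+\tau_{k+1-j}(\cC_n)=dn+\Big\lceil\frac{jn}a\Big\rceil-\Big\lfloor\frac{(j-1)n}a\Big\rfloor=dn+\Big\lceil\frac{n+s}a\Big\rceil .\]
The largest value of $s$ is $a-\gcd(n,a)$. Now apply Theorem \ref{main}(a).
\end{proof}

\section{Path-path Ramsey numbers}

Since $a=2$ when $\ell\le k/2$, the next theorem answers Question \ref{Q} for $k\ge3$ and large $n$. The case $k=2$ is the theorem of \cite{GG}.

\begin{theorem}\label{pp}
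Let $1\le\ell\le k-2$. For all sufficiently large $n$ and every $1\le m\le n$,
\[R(\cP_n,\cP_m)=dn+\ell+\Big\lceil\frac ma\Big\rceil-1 .\]
\end{theorem}

\begin{proof}
Regard $\cP_m$ as an initial part of $\cP_n$. Some track $I$ has $\lceil m/a\rceil$ vertices in $\cP_m$. Mark $j$ tracks of $\cP_n$, including $I$. In $\cP_m$, mark $I$ and the other $k-j$ tracks. This shows that $\tau_j(\cP_n)+\tau_{k+1-j}(\cP_m)\le|\cP_n|+\lceil m/a\rceil$, and equality holds for $j=k$. Now apply Theorem \ref{main}(b).
\end{proof}

\section{Path-cycle Ramsey numbers}

When $d\nmid k$, Theorem \ref{main} and \eqref{nondiv} give the Ramsey number of any long path and any long cycle. For $\ell<k/2$ the shorter of the two may have any length, and the formulas take the form of Theorem \ref{OS}.

\begin{theorem}\label{pc}
Let $1\le\ell<k/2$. For all sufficiently large $n$ and every $3\le m\le n$,
\[R(\cP_n,\cP_m)=R(\cP_n,\cC_m)=R(\cC_n,\cC_m)+\ell=(k-\ell)n+\ell+\Big\lfloor\frac{m-1}2\Big\rfloor .\]
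If also $m<n$, then
\[R(\cP_m,\cC_n)=(k-\ell)n+\Big\lfloor\frac{m-1}2\Big\rfloor .\]
\end{theorem}

\begin{proof}
Here $a=2$, $d\nmid k$ and $d\ge\ell+1$. For each of the four pairs, let $F$ be the member of length $n$ and $G$ the member of length $m$. Then $|F|-|G|\ge n-m\ge\lceil n/2\rceil-\lceil m/2\rceil$, so the first term in \eqref{nondiv} is the maximum. The result follows from Theorem \ref{main}(b) and (c).
\end{proof}

\end{document}
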